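\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\up}{\upsilon}
\newcommand{\lb}{\bar{\ell}}
\newcommand{\ov}{\overline}
\newcommand{\Rt}{\tilde{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Path}{\mathcal{P}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of the rigged configuration bijection]
{A short proof of the rigged configuration bijection for nonexceptional
affine algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
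For every nonexceptional affine type, Okado, Schilling and Shimozono gave a
bijection from rigged configurations to highest weight vectors in a tensor
power of $B^{1,1}$, under which cocharge corresponds to energy. We give a
short, self-contained proof of their theorem. Their algorithm is factored into
crystal operators acting on coriggings. A reflection of string lengths then
yields both the inverse map and the local energy.
\end{abstract}

\maketitle

\section{Introduction}

The fermionic formula $M$ is a sum of products of $q$-binomial coefficients
that comes from the Bethe Ansatz. It counts rigged configurations by cocharge.
The one-dimensional sum $X$ counts paths, the highest weight vectors in a tensor
product of crystals, by energy. For tensor powers of the vector representation
in type $A$, both are normalizations of the Kostka polynomial
$K_{\la,(1^L)}(q)$. Their equality is explained by a bijection of Kerov,
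Kirillov and Reshetikhin \cite{KKR,KR}, generalized in \cite{KSS}. The identity
$X=M$ was conjectured for all affine types in \cite{HKOTT,HKOTY}.

Okado, Schilling and Shimozono \cite{OSS} settled the case of
$(B^{1,1})^{\otimes L}$ in all nonexceptional types. Their bijection $\Phi$
iterates a map $\delta$ that removes boxes from a rigged configuration and
returns a letter. They define and analyze $\delta$ separately for seven
families, and leave out the proof that it is invertible. Later proofs cover more
crystals. The bijection for general tensor products is obtained in
\cite{OSScr} by embedding into types $A$ and $D$; it rests on \cite{KSS} and on
\cite{OSSS}, where surjectivity comes from a known equality of cardinalities.
Closest to the present paper is the work of Scrimshaw \cite{Scr}. Following
Okado and Sano \cite{OSano}, he describes $\delta$ by a walk in the crystal
graph. He gives a uniform proof for the dual untwisted types, with one map for
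minuscule nodes and another for adjoint nodes, and reaches the other types by
virtual crystals and type-specific arguments.

Our aim is to prove the theorem of \cite{OSS}, for the same map $\Phi$ and in
all types, by one elementary argument. It has three ingredients.
\begin{enumerate}
\item The map $\delta$ lowers $L$ by one and then applies raising operators
until no corigging is negative. The special rules for quasi-singular strings
and for strings shortened twice are consequences of this. Admissibility and the
change in cocharge are checked on a single operator.
\item If string lengths may have either sign, then negating them exchanges
raising and lowering. So the inverse of $\delta$ needs no separate analysis, and
the local energy can be read off from the same reflection.
\item Five of the eight families are subsets of the other three, and $\delta$
respects these subsets.
\end{enumerate}

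The operators are known. They were introduced for riggings by Schilling
\cite{S}, extended to other types in \cite{SScr}, and transferred to coriggings
by Salisbury and Scrimshaw \cite{SalS}, who hoped that this would lead to a more
direct treatment of $\Phi$. Lemma~\ref{lem:op}(a)--(c) and
Lemma~\ref{lem:valid} are versions of facts in \cite{S}, and are reproved here.
Ingredient (1) is suggested by two theorems proved from the bijection in types
$A$ and $D$: complementing riggings corresponds to reversing paths \cite{SS},
and $\Phi$ commutes with crystal operators \cite{Sak}. We use neither. The
parity conditions in (3) go back to the virtual rigged configurations of
\cite{OSSv}, and taking two differences of the cocharge is a device of
\cite{OSS}. To our knowledge, the reflection argument and the use of (1) to
prove the theorem are new.

\section{Crystals and energy}

\subsection{Affine types}
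We call $D_n^{(1)}$ $(n\ge4)$, $B_n^{(1)}$ $(n\ge2)$ and $D_{n+1}^{(2)}$
$(n\ge1)$ the \emph{basic types}. The smallest ranks of the last two serve only
as combinatorial data. The classical root system is $D_n$ in the first case and
$B_n$ in the other two. In $\Z^n$, with $(\ep_i|\ep_j)=\delta_{ij}$, the simple
roots are $\alpha_a=\ep_a-\ep_{a+1}$ for $a<n$, together with
$\alpha_n=\ep_{n-1}+\ep_n$ for $D_n$ or $\alpha_n=\ep_n$ for $B_n$. Put
$\pr{h_a}{\beta}=2(\alpha_a|\beta)/(\alpha_a|\alpha_a)$ and
$A_{ac}=\pr{h_a}{\alpha_c}$. We write $\chi(S)=1$ if $S$ is true and
$\chi(S)=0$ if not.

The crystal $B=B^{1,1}$ has letters $k,\ov{k}$ of weights $\ep_k,-\ep_k$ for
$1\le k\le n$. Its classical arrows are $a\xrightarrow{a}a+1$ and
$\ov{a+1}\xrightarrow{a}\ov{a}$ for $a<n$, together with
\[
n-1\xrightarrow{n}\ov{n},\quad n\xrightarrow{n}\ov{n-1}\quad\text{for $D_n$},
\qquad\qquad
n\xrightarrow{n}0\xrightarrow{n}\ov{n}\quad\text{for $B_n$}.
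\]
Here $0$ is a letter of weight zero. Write $b\le b'$ if these arrows lead from
$b$ to $b'$. In type $D_{n+1}^{(2)}$ there is one more letter $\phi$, of weight
zero and on no classical arrow.

Each remaining type has the alphabet of a basic type with some letters omitted,
as in Table~\ref{tab}. If $0$ alone, or $0$ and $\phi$, are omitted, there is an
arrow $n\xrightarrow{n}\ov{n}$. The last column is used in
Section~\ref{ss:other}.

\begin{table}[ht]
\caption{The remaining types}\label{tab}
\begin{tabular}{c|c|c|c}
type & basic type & omitted letters & condition on strings $(n,t,r)$\\ \hline
$A_{n-1}^{(1)}$ & $B_n^{(1)}$ & all $b>n$ & there are none\\
$A_{2n-1}^{(2)}$ & $B_n^{(1)}$ & $0$ & $t\in\Z$, $r$ even\\
$A_{2n}^{(2)}$ & $D_{n+1}^{(2)}$ & $0$ & $r$ even\\
$A_{2n}^{(2)\dagger}$ & $D_{n+1}^{(2)}$ & $\phi$ & $t+r$ even\\
$C_n^{(1)}$ & $D_{n+1}^{(2)}$ & $0$, $\phi$ & $t$ and $r$ even
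\end{tabular}
\end{table}

\subsection{Paths}
A \emph{path} is a classical highest weight vector
$b_L\otimes\dots\otimes b_1\in B^{\otimes L}$, and $\Path(\la,L)$ is the set of
paths of weight $\la$. In the convention of \cite{OSS}, $b\otimes p$ is a path
when $p$ is a path and $\varepsilon_a(b)\le\pr{h_a}{\wt(p)}$ for $1\le a\le n$.
For $b\ne0$ we have $\varepsilon_a(b)=\max(0,-\pr{h_a}{\wt(b)})$, and
$\varepsilon_a(0)=\delta_{an}$. Hence, with $\la=\wt(b\otimes p)$,
\begin{equation}\label{eq:path}
\text{$b\otimes p$ is a path}\iff
\text{$p$ is a path, $\la$ is dominant, and $\la_n>0$ if $b=0$.}
\end{equation}
The same criterion holds in the remaining types, where in type $A_{n-1}^{(1)}$
we view $\la$ as a partition of $L$. So their paths are the paths of the basic
type that avoid the omitted letters.

\subsection{Energy}
The local coenergy $\ov{H}$ on $B\otimes B$ vanishes at $1\otimes1$ and is
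constant on classical components. It goes up or down by one when $\tilde e_0$
acts on the left or right factor, respectively. Its values are well known. Put
$\gamma=2$ in types $D_{n+1}^{(2)}$ and $A_{2n}^{(2)}$, and $\gamma=1$
otherwise. Then $\ov{H}=\gamma\eta$, where for $b,b'\ne\phi$
\begin{equation}\label{eq:eta}
\eta(b\otimes b')=\begin{cases}
0&\text{if $b\le b'$ and $(b,b')\ne(0,0)$,}\\
2&\text{if $(b,b')=(\ov1,1)$ and the basic type is untwisted,}\\
1&\text{otherwise,}
\end{cases}
\end{equation}
and $\eta(b\otimes\phi)=\eta(\phi\otimes b)=\frac12$,
$\eta(\phi\otimes\phi)=1$. The coenergy of $p=b_L\otimes\dots\otimes b_1$ is
\[
\ov{D}(p)=L\bigl(\ov{H}(b_1\otimes b^\natural)-\ov{H}(1\otimes b^\natural)\bigr)
+\sum_{j=1}^{L-1}(L-j)\,\ov{H}(b_{j+1}\otimes b_j),
\]
where $b^\natural$ is the letter with $\varphi(b^\natural)=\Lambda_0$. It equals
$\phi$ whenever $\phi\in B$. In a path $b_1$ is $1$ or $\phi$. Setting $b_0=1$,
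we therefore have
\begin{equation}\label{eq:D}
\ov{D}(p)=\gamma\sum_{j=0}^{L-1}(L-j)\,\eta(b_{j+1}\otimes b_j).
\end{equation}

\section{Rigged configurations and the bijection}

\subsection{Systems of strings}
Fix a basic type. Let $\up_a=1$, except that $\up_n=\frac12$ in type
$B_n^{(1)}$. A \emph{string} is a triple $(a,t,r)$ with \emph{color}
$1\le a\le n$, \emph{length} $t\in\up_a\Z$ and \emph{corigging} $r\in\Z$.
Lengths may be zero or negative. The string is \emph{singular} if $r=0$. A
\emph{system} $X$ is a finite multiset of strings. Given $L\ge0$, its weight and
vacancy numbers are
\[
\wt_L(X)=L\ep_1-\sum_{(c,s,r)\in X}\frac{s}{\up_c}\,\alpha_c,\qquad
P^{(a)}_t(X)=L\pr{h_a}{\ep_1}-\sum_{(c,s,r)\in X}\frac{A_{ac}}{\up_c}\min(t,s).
\]
The \emph{rigging} of $(a,t,r)$ is $P^{(a)}_t-r$. We call $X$ \emph{valid} (for
$L$) if all riggings are nonnegative, and write $X\ge0$ if all coriggings are.
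Let $\NN$ be the set of systems $R\ge0$ with positive lengths. A \emph{rigged
configuration} is a valid element of $\NN$. These form the set $\RC(L)$, and
those of weight $\la$ form $\RC(\la,L)$.

\begin{lemma}\label{lem:concave}
Let $X$ have nonnegative lengths. On $[0,\infty)$ the function
$t\mapsto P_t^{(a)}$ is nonnegative at $0$, integral on $\up_a\Z$, and
eventually equal to $\pr{h_a}{\wt_L(X)}$. It is concave on every interval with
no length of an $a$-string in its interior, and weakly increasing beyond the
longest $a$-string. If $X\in\RC(L)$, then it is nonnegative and $\wt_L(X)$ is
dominant.
\end{lemma}

\begin{proof}
The values are read off from the definition. Concavity holds because
$A_{ac}\le0$ for $c\ne a$, and a concave function that is eventually constant is
weakly increasing. If $X\in\RC(L)$, the function is nonnegative at $0$ and at
the length of each $a$-string, hence everywhere.
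\end{proof}

So these are the admissible rigged configurations $(\nu^\bullet,J^\bullet)$ of
\cite{OSS}: $\nu^{(a)}$ lists the lengths of the $a$-strings and $J^\bullet$
lists their riggings. With $d_a=(\alpha_a|\alpha_a)/2\up_a$, put
\[
\kappa(X)=\frac12\sum_{(a,t,r),\,(c,s,r')\in X}
\frac{(\alpha_a|\alpha_c)}{\up_a\up_c}\min(t,s)+\sum_{(a,t,r)\in X}d_a\,r .
\]
The involution $\comp$ of $\RC(\la,L)$ exchanges riggings and coriggings. The
cocharge is $cc(R)=\gamma\,\kappa(\comp(R))$.

\subsection{The algorithm $\delta$}
We state the algorithms of \cite[Section 4]{OSS} for the basic types together.
Their main part, which we call the \emph{sweep}, makes sense for every system
$R\ge0$. Put $N=n-2$ for $D_n$, $N=n-1$ for $B_n$, and $\ell^{(0)}=-\infty$.

\subsubsection*{Outward pass}
For $a=1,\dots,N$, select a shortest singular $a$-string of length at least
$\ell^{(a-1)}$, and call its length $\ell^{(a)}$. If there is none, stop at the
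letter $a$. Write $\ell=\ell^{(N)}$.

\subsubsection*{Turn for $D_n$}
In each of the colors $n-1$ and $n$, select a shortest singular string of length
at least $\ell$, if possible. Stop at $n-1$ if neither color has one, at $n$ if
only color $n-1$ does, and at $\ov n$ if only color $n$ does. Otherwise let
$\lb^{(N+1)}$ be the larger of the two lengths.

\subsubsection*{Turn for $B_n$}
Call an $n$-string \emph{quasi-singular} if it has corigging $1$ and length at
least $\ell$, or corigging $0$ and length $\ell-\frac12$. Let $x$ be the least
length of a quasi-singular string, and $y$ the least length $\ge\ell$ of a
singular $n$-string, with $\min\emptyset=\infty$. If $x=y=\infty$, stop at $n$.
Otherwise there are three cases.
\begin{itemize}
\item[(Q)] $x<y=\infty$. Select the quasi-singular string and stop at $0$.
\item[(QS)] $x<y<\infty$. Select both strings.
\item[(S)] $y\le x$ and $y<\infty$. Select the singular string twice.
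\end{itemize}
In the last two cases put $\lb^{(N+1)}=y$.

\subsubsection*{Return pass}
For $a=N,\dots,1$ do the following. If the type is $D_{n+1}^{(2)}$ and
$\ell^{(a)}=\lb^{(a+1)}$, select the $a$-string of the outward pass again.
Otherwise select a shortest singular $a$-string of length at least $\lb^{(a+1)}$
that was not selected before; if there is none, stop at $\ov{a+1}$. Call the
selected length $\lb^{(a)}$. If the pass is completed, stop at $\ov1$.

\subsubsection*{Result}
Shorten each selected $a$-string by $\up_a$ for each time it was selected, and
give it corigging $0$. There is one exception. In case (QS) the string of length
$y$ gets corigging $1$, unless $\up_n=\frac12$ and $\lb^{(n-1)}=y$. The other
strings keep their lengths and riggings, while $L$ becomes $L-1$. Their new
coriggings do not depend on $L$.

\medskip
All lengths above are measured in $R$, so we do not reset $\ell^{(a)}$ as is
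done in \cite{OSS}. As far as they are defined,
\begin{equation}\label{eq:mono}
\ell^{(1)}\le\dots\le\ell^{(N)}\le\lb^{(N+1)}\le\dots\le\lb^{(1)}.
\end{equation}
In type $D_{n+1}^{(2)}$ it follows that the $a$-string of the outward pass is
selected twice exactly when $\ell^{(a)}=y$. Then case (S) holds, and the strings
of colors $a,\dots,n$ are all selected twice.

Now let $R\in\NN$ and $\Omega=\{(a,1,0)\mid 1\le a\le n\}$. If the type is
$D_{n+1}^{(2)}$ and $\Omega\subset R$, put $\rk(R)=\phi$ and
$\delta(R)=R\setminus\Omega$. Otherwise $\rk(R)$ is the letter at which the
sweep stops, and $\delta(R)$ is its result with the strings of length zero
deleted.

The sweep of $R\in\NN$ creates a negative length only if it shortens a string of
length $1$ by $2$. This happens exactly in the case $\rk(R)=\phi$. The deleted
strings of length zero are singular, since in case (QS) we have
$y-\up_n\ge x>0$.

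\subsection{The remaining types}\label{ss:other}
In the last four rows of Table~\ref{tab}, multiply the vacancy numbers and
riggings of color $n$ in \cite{OSS} by two. In all five rows, the vacancy numbers
and weight constraints then become those of the basic type. The rigged
configurations are those that satisfy the condition in the table, and again
$cc=\gamma\,\kappa\circ\comp$.

The map $\delta$ for these types is the restriction of the one above. In type
$A_{n-1}^{(1)}$ the sweep stops at $n$ or earlier. If all $n$-strings have
integral length and even corigging, none is quasi-singular, so a selection at
the turn is of kind (S). In type $A_{2n}^{(2)\dagger}$ singular $n$-strings have
even length and quasi-singular ones have odd length. These are the rules of
\cite[Section 4]{OSS} and, for type $A$, of \cite{KKR}.

\begin{remark}
Where the arXiv version of \cite{OSS} leaves room for doubt, we use the
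conventions of its proofs. Thus $\ov{H}\ge0$, and the cocharge in type
$A_{2n}^{(2)\dagger}$ is normalized as in its Section 5.7.
\end{remark}

\subsection{The bijection}
For $L=0$ let $\Phi$ send the empty system to the empty path. For $L\ge1$ and
$R\in\RC(L)$ put $\Phi(R)=\rk(R)\otimes\Phi(\delta(R))$.

\begin{theorem}[\cite{OSS}]\label{thm}
For every nonexceptional affine type, every $L\ge0$ and every dominant $\la$,
the map $\Phi$ is a well-defined bijection $\RC(\la,L)\to\Path(\la,L)$, and
\[
cc(R)=\ov{D}\bigl(\Phi(\comp(R))\bigr)\qquad\text{for all $R\in\RC(\la,L)$.}
\]
\end{theorem}

Summing over $R$ gives $X=M$ for $B^{\otimes L}$. The identity in the theorem is
equivalent to $\gamma\,\kappa(R)=\ov{D}(\Phi(R))$, which is the form we prove.

\section{The algorithm as a product of crystal operators}

In this section the type is basic.

\subsection{The operators}
Let $X$ be a system with at least one $a$-string. Among the $a$-strings of least
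corigging take a shortest one, say $(a,z,r)$. The operator $E_a$ replaces it by
$(a,z-\up_a,r+1)$, and all other strings keep their riggings. We call this a
\emph{step of color $a$ at $z$}. It adds
\begin{equation}\label{eq:step}
A_{ca}\,\theta(t),\qquad
\theta(t)=\frac{\min(t,z)-\min(t,z-\up_a)}{\up_a},
\end{equation}
to $P^{(c)}_t$, and so to the corigging of every other $c$-string of length $t$.

Write $[z]$ for the function $\chi(t\ge z)$ of the length $t$ of a string. On
strings, \eqref{eq:step} equals $A_{ca}[z]$, with one exception: in type
$B_n^{(1)}$ a step of color $n-1$ at $z$ also subtracts $1$ from the $n$-strings
of length $z-\frac12$.

For $\beta\in\Z^n$, let $X+\beta$ be obtained by adding $\pr{h_a}{\beta}$ to the
corigging of each $a$-string, for all $a$. This shift commutes with the $E_a$.
The riggings of $X$ for $L$ are those of $X-\ep_1$ for $L-1$. Let $X^\vee$ be
obtained from $X$ by negating all lengths.

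\begin{lemma}\label{lem:op}
\begin{enumerate}
\item[(a)] After a step of color $a$ at $z$ on corigging $r$, all $a$-coriggings
are at least $r+1+[z]$.
\item[(b)] $E_a$ is invertible. Its inverse $F_a$ takes a longest $a$-string of
least corigging, lengthens it by $\up_a$, lowers its corigging by $1$, and keeps
the other riggings.
\item[(c)] $\kappa(E_aX)=\kappa(X)$.
\item[(d)] $(F_aX)^\vee=E_a(X^\vee)-\alpha_a$, and the two operators act on
corresponding strings.
\end{enumerate}
\end{lemma}

\begin{proof}
The $a$-strings shorter than $z$ have corigging at least $r+1$ and are not
changed. The other $a$-strings not acted on gain $2$. This proves (a), and shows
that the new string is a longest one of least corigging. In the same way, the
string produced by $F_a$ is a shortest one of least corigging. This proves (b).

For (c), the pair formed by the string acted on and another $c$-string of length
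$t$ changes the double sum in $\kappa$ by $-d_cA_{ca}\theta(t)$. This cancels
the change in the corigging of the latter string. The diagonal term changes by
$-d_a$, which cancels $r\mapsto r+1$.

For (d), reflection exchanges longest and shortest. Now $\theta(t)$ is the
fraction of the interval $[z-\up_a,z]$ to the left of $t$, so reflection
replaces $\theta$ by $1-\theta$. It remains to note that
$-A_{ca}\theta=A_{ca}(1-\theta)-A_{ca}$ and $r-1=(r+1)-A_{aa}$.
\end{proof}

\subsection{The sweep}

\begin{prop}\label{prop:sweep}
Let $R\ge0$, and start from the pair $(b,X)=(1,R-\ep_1)$. As long as there is an
arrow $b\xrightarrow{a}b'$ such that $X$ has a negative $a$-corigging, replace
$(b,X)$ by $(b',E_aX)$.

The steps act on the strings selected by the sweep of $R$. The process ends with
the letter and the result of the sweep, and this result is $\ge0$. Every step
acts on corigging $-1$, except that the first of two steps of color $n$ for
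$B_n$ acts on $-2$.
\end{prop}

The only choice in the process is the order of $E_{n-1}$ and $E_n$ for $D_n$. It
does not matter, since these colors do not interact.

\begin{proof}
Below, $r$ is the corigging in $R$ of a string that has not been shortened.

\emph{The selected strings.} When the letter $a\le N$ is reached, the
$a$-coriggings are $r-[\ell^{(a-1)}]$. The negative ones equal $-1$ and belong
to the singular strings of length at least $\ell^{(a-1)}$. So the process
follows the outward pass. The same argument applies to both colors at the turn
for $D_n$.

At the turn for $B_n$ the $n$-coriggings are $r-2[\ell]-\chi(t=\ell-\frac12)$.
This is $-2$ on singular strings of length at least $\ell$, $-1$ on
quasi-singular strings, and nonnegative on the rest. If $y=\infty$, there is no
step or one step at $x$, as required. If $y<\infty$, the first step is at $y$.
It leaves a string of length $y-\up_n$ and corigging $-1$, does not change the
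other $n$-strings shorter than $y$, and makes the rest nonnegative. So the
second step is at $u=x$ in case (QS), and at $u=y-\up_n$ on the same string in
case (S). By Lemma~\ref{lem:op}(a) and \eqref{eq:step}, afterwards
\begin{equation}\label{eq:turn}
\text{all $n$-coriggings are at least $[u]+[y]$, where $u\le y-\up_n$.}
\end{equation}

Suppose now that the letter $\ov{a+1}$ is reached, with $a\le N$. Since the
outward step of color $a$ there have been two steps of adjacent color. They were
at lengths $u\le v$, in some order, with $v=\lb^{(a+1)}$. The unshortened
$a$-strings have coriggings
\[
r-[\ell^{(a-1)}]+2[\ell^{(a)}]-[u]-[v],
\]
which is $r-1$ for lengths at least $v$. By Lemma~\ref{lem:op}(a), all
$a$-coriggings are at least $[\ell^{(a)}]-[u]-[v]$. There are two cases.
\begin{enumerate}
\item[(i)] $u>\ell^{(a)}-1$. The $a$-strings have integral lengths, so
$[u]\le[\ell^{(a)}]$ on them. The negative coriggings therefore equal $-1$ and
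belong to the unselected singular strings of length at least $v$.
\item[(ii)] $u\le\ell^{(a)}-1$. This requires that a string of length
$\ell^{(a)}$ and color $a+1$ was shortened twice by $1$. So it happens exactly
when the type is $D_{n+1}^{(2)}$ and $\ell^{(a)}=v$, and then $u=v-1$. All
$a$-coriggings are at least $-[v-1]$. The string shortened in the outward pass
has length $v-1$ and corigging $-1$, so $E_a$ acts on it again.
\end{enumerate}
In both cases the process follows the return pass.

\emph{The result is $\ge0$.} Fix a color $c$. There is nothing to prove if a
$c$-arrow leaves the final letter, or if the $c$-coriggings were never changed.
Otherwise there was a last step of color $c$, say at $z$, followed by at most
one step of adjacent color, say at $z'$. Before the latter step the
$c$-coriggings are at least $[z]$, by Lemma~\ref{lem:op}(a).

Suppose that $c$ is not the color $n$ of $B_n$. Then the latter step subtracts
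$[z']$. We have $z'\ge z$, except that $z'=z-\frac12$ can occur in case (Q),
when the $c$-strings have integral lengths. So $[z']\le[z]$ on $c$-strings.

Suppose that $c$ is the color $n$ of $B_n$. In case (i) we have $z'\ge y$, and
the step subtracts $2[z']+\chi(t=z'-\frac12)$. On $n$-strings this is at most
$[u]+[y]$, so \eqref{eq:turn} applies. In case (ii) the unshortened $n$-strings
end with corigging $r-2[y]+2[y]+2[y-1]-2[y-1]=r$, and the shortened one with $0$.

\emph{The new coriggings.} Unselected strings keep their riggings throughout.
Set aside the string of length $y$ in case (QS). Every other selected string has
corigging $0$ after its last step. Each later step leaves its own string at
least as long as this one, and so does not affect it, by \eqref{eq:step}. This
comparison of lengths follows from \eqref{eq:mono}, the sentence after it, and
$x\ge\ell-\frac12$; at the turn for $D_n$, take the shorter string first.

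The string set aside has length $y-\up_n$ and corigging $-1$ after its step. The
step at $x$ raises this to $1$. The next step, at $\lb^{(n-1)}\ge y$, affects it
only if $\up_n=\frac12$ and $\lb^{(n-1)}=y$, and then lowers it to $0$. This is
the rule of the sweep.
\end{proof}

A \emph{chain} is a sequence of singular strings with weakly increasing lengths
and the following colors: first $1,\dots,N$; then $n$ for $B_n$, or $n-1$ and
$n$ in either order for $D_n$; then $N,\dots,1$. Its members must be distinct
elements of the multiset, except in type $D_{n+1}^{(2)}$. Read backwards, a
chain in $X$ is a chain in $X^\vee$.

\begin{lemma}\label{lem:chain}
The sweep of $R\ge0$ stops at $\ov1$ if and only if $R$ contains a chain.
\end{lemma}

\begin{proof}
If it stops at $\ov1$, the selected strings other than the quasi-singular one
form a chain. Conversely, given a chain, induction shows that each selection of
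the corresponding color exists and is no longer than that member of the chain.
The only possible obstacle is in the untwisted types, when the second $a$-string
of the chain was already selected in the outward pass. But then the first
$a$-string of the chain has the same length and can be used instead.
\end{proof}

\section{Proof of Theorem \ref{thm}}

Until Section~\ref{ss:rest} the type is basic. For $R\in\NN$ write $b=\rk(R)$
and $\Rt=\delta(R)$. Proposition~\ref{prop:sweep} shows that $\Rt\in\NN$. Let
$m(R)$ be the number of $1$-strings of $R$, and put
$g(R)=m(R)-\frac12\chi(b=\phi)$. We prove three statements.
\begin{enumerate}
\item[(I)] The map $R\mapsto(b,\Rt)$ is a bijection $\NN\to B\times\NN$.
\item[(II)] Let $L\ge1$ and $\la=\wt_L(R)$. Then
$\wt_{L-1}(\Rt)=\la-\wt(b)$. Moreover $R\in\RC(L)$ if and only if
$\Rt\in\RC(L-1)$, $\la$ is dominant, and $\la_n>0$ in case $b=0$.
\item[(III)] $\kappa(R)-\kappa(\Rt)=g(R)$ and
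$g(R)-g(\Rt)=\eta(b\otimes\rk(\Rt))$.
\end{enumerate}

These imply the theorem. A dominant weight that is a nonpositive combination of
simple roots is zero, so $\RC(0)$ contains only the empty system. By (I), (II),
\eqref{eq:path} and induction on $L$, the map $\Phi$ is a weight-preserving
bijection. The empty system has rank $1$ and $\kappa=g=0$. Summing (III) twice
therefore gives
\begin{equation}\label{eq:sum}
\kappa(R)=\sum_{j=0}^{L-1}(L-j)\,\eta(b_{j+1}\otimes b_j),
\qquad \Phi(R)=b_L\otimes\dots\otimes b_1,\quad b_0=1.
\end{equation}
By \eqref{eq:D} this says that $\gamma\,\kappa(R)=\ov{D}(\Phi(R))$.

\subsection{Proof of (I)}\label{ss:I}
For $b=\phi$ the unique preimage of $(b,\Rt)$ is $\Rt\cup\Omega$. Fix $b\ne\phi$
and $\Rt\in\NN$. Choose a route from $1$ to $\ov1$ through $b$ in the crystal
graph. Let its colors be $a_1,\dots,a_K$, with $b$ reached after $k$ arrows. Let
$Z$ consist of two copies of $(a,0,0)$ for each color $a$. Define $\psi(b,\Rt)$
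by deleting the strings of length zero from
\begin{equation}\label{eq:psi}
F_{a_1}\cdots F_{a_k}(Z\cup\Rt)+\ep_1 .
\end{equation}

While these operators are applied, the untouched strings of $Z$ keep corigging
$0$. Each color occurs at most twice, so every $F_a$ in \eqref{eq:psi} acts on a
corigging $\le0$. Also, spare strings $(a,0,0)$ have no influence on an $F_a$
that acts on a corigging $\le0$. By Proposition~\ref{prop:sweep} and
Lemma~\ref{lem:op}(b), any preimage of $(b,\Rt)$ therefore equals $\psi(b,\Rt)$.

Conversely, put $R=\psi(b,\Rt)$ and suppose that $R\ge0$. Undoing
\eqref{eq:psi}, the operators $E_{a_1},\dots,E_{a_k}$ act in turn on negative
coriggings. They lead from $R-\ep_1$ to $Z'\cup\Rt\ge0$, where $Z'$ is the part
of $Z$ that was touched. By Proposition~\ref{prop:sweep} this is the sweep of
$R$. It creates no negative length, so $\rk(R)=b$ and $\delta(R)=\Rt$.

It remains to show that the system \eqref{eq:psi} is $\ge0$. We do this by
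reflection. Let $W$ have one string for each of the arrows $k+1,\dots,K$ of the
route, of the color of that arrow. The lengths are integers that increase
strictly along the route and are far larger than all lengths in $Z\cup\Rt$. The
string for the arrow $0\to\ov n$, if there is one, has corigging $1$. The others
are singular. Put
\[
X=Z\cup\Rt\cup W.
\]
Since $Z$ contains a chain, the sweep of $X^\vee$ stops at $\ov1$. The word
$a_K,\dots,a_1$ also labels a route from $1$ to $\ov1$, and
$\sum_j\alpha_{a_j}=2\ep_1$. Lemma~\ref{lem:op}(d) and
Proposition~\ref{prop:sweep} give
\begin{equation}\label{eq:reflect}
\bigl(F_{a_1}\cdots F_{a_K}X+\ep_1\bigr)^\vee
=E_{a_1}\cdots E_{a_K}(X^\vee-\ep_1)\ge0 .
\end{equation}

The strings of $W^\vee$ are the shortest in $X^\vee$. By increasing length their
colors are $a_K,\dots,a_{k+1}$. So the sweep of $X^\vee$ selects each of them
once, with the string of corigging $1$ as its quasi-singular string, and makes
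its other selections outside $W^\vee$. On the left of \eqref{eq:reflect}, the
operators acting on $W$ do not affect the shorter strings of $Z\cup\Rt$. The
others act on $Z\cup\Rt$ as $F_{a_k},\dots,F_{a_1}$, in this order. Hence
\eqref{eq:psi} is a subsystem of $F_{a_1}\cdots F_{a_K}X+\ep_1$, and is $\ge0$.
\qed

\subsection{Proof of (II)}
We first treat a single step.

\begin{lemma}\label{lem:valid}
Let $X$ and $Y=E_aX$ have nonnegative lengths, and let the step act on corigging
$r<0$. Then, for any $L\ge0$, the system $X$ is valid if and only if $Y$ is
valid and $\pr{h_a}{\wt_L(X)}\ge r$.
\end{lemma}

\begin{proof}
Let the step be at $z$, and write $P$ for $P^{(a)}$. Only the rigging of the
string acted on can change. We use Lemma~\ref{lem:concave} throughout.

Let $X$ be valid. Let $s$ be the largest length less than $z$ of an $a$-string,
or $0$ if there is none. Then $P_s(X)\ge r+1$ and $P_z(X)\ge r$. Concavity gives
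$P_{z-\up_a}(Y)=P_{z-\up_a}(X)>r$, so $Y$ is valid. Also
$\pr{h_a}{\wt_L(X)}$ is at least the value of $P(X)$ at the longest $a$-string,
which is at least $r$.

For the converse, let $s$ be the least length $\ge z$ of an $a$-string of $Y$,
or a large number if there is none. Then $P_s(Y)\ge r+2$, by
Lemma~\ref{lem:op}(a) in the first case and by
$\pr{h_a}{\wt_L(Y)}=\pr{h_a}{\wt_L(X)}+2$ in the second. Since
$P_{z-\up_a}(Y)\ge r+1$, concavity gives $P_z(Y)\ge r+2$. Hence
$P_z(X)=P_z(Y)-2\ge r$.
\end{proof}

Let $b\ne\phi$, and run the process of Proposition~\ref{prop:sweep} with $L-1$
in place of $L$. It starts from $R-\ep_1$, which has the riggings of $R$. At the
letter $b'$ the current system has weight $\la-\wt(b')$, which gives the weight
of $\Rt$. Deleting singular strings of length zero does not affect validity. By
Lemma~\ref{lem:valid}, $R$ is valid if and only if $\Rt$ is valid and
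\[
\pr{h_a}{\la}\ge r+\pr{h_a}{\wt(b')}
\]
for each step, where $a$ is its color, $b'$ the letter it leaves and $r$ the
corigging it acts on. The right side is $0$, except that it is $-1$ for the
arrow $0\to\ov n$, and $1$ for the arrow $n\to0$ when $b=0$. Rigged
configurations have dominant weight by Lemma~\ref{lem:concave}, so (II) follows.

Let $b=\phi$. Since $\alpha_1+\dots+\alpha_n=\ep_1$, the system $R$ for $L$ and
the system $\Rt$ for $L-1$ have the same weight, and the same vacancy numbers at
all $t\ge1$. The strings of $\Omega$ have riggings $P_1^{(a)}$. These are
nonnegative when $\Rt\in\RC(L-1)$, by Lemma~\ref{lem:concave}. \qed

\subsection{Proof of (III)}
If $b\ne\phi$, Lemma~\ref{lem:op}(c) gives
$\kappa(\Rt)=\kappa(R-\ep_1)=\kappa(R)-m(R)$. If $b=\phi$, then
$\alpha_1+\dots+\alpha_n=\ep_1$ gives
$\kappa(R)-\kappa(\Rt)=\frac12+m(\Rt)=m(R)-\frac12$. This is the first identity.

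For $b=\phi$ the second identity follows from $m(R)-m(\Rt)=1$. Let $b\ne\phi$,
and let $b'$ be the letter at which the sweep of $\Rt$ stops. We claim that
\begin{equation}\label{eq:m}
m(R)-m(\Rt)=\eta(b\otimes b').
\end{equation}
This suffices. Indeed $b'=\rk(\Rt)$ unless $\rk(\Rt)=\phi$. In that case
$\Omega$ provides a chain, so $b'=\ov1$, and \eqref{eq:m} gives
$g(R)-g(\Rt)=\frac12$.

We keep the notation of Section~\ref{ss:I} and put $Y=\Rt\cup W$. The left side
of \eqref{eq:m} is the number $j$ of $1$-strings of $Z^\vee$ selected by the
sweep of $X^\vee$. The strings of $Z^\vee$ are the longest in $X^\vee$. So by
\eqref{eq:mono}, $j=0$ means that the sweep selects nothing in $Z^\vee$. By
Lemma~\ref{lem:chain} this holds exactly when $Y^\vee$ contains a chain, that
is, when $Y$ contains a chain.

Now apply Lemma~\ref{lem:chain} to $Y$. Its sweep first makes the selections of
the sweep of $\Rt$, and then continues in $W$. To reach $\ov1$ it needs singular
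strings whose colors spell a route from $b'$ to $\ov1$, with the arrow $n\to0$
left out. The singular strings of $W$ spell the route from $b$ to $\ov1$, with
the arrow $0\to\ov n$ left out. The first word can be found inside the second
exactly when $b\le b'$ and $(b,b')\ne(0,0)$. So $j=0$ exactly when
$\eta(b\otimes b')=0$.

In the untwisted types, $j=2$ exactly when the first selection already lies in
$Z^\vee$. This means that $Y$ has no singular $1$-string, that is, $b=\ov1$ and
$b'=1$. In type $D_{n+1}^{(2)}$, if both selections of color $1$ lie in
$Z^\vee$, then all selected lengths are zero and the same string is selected
twice. So there $j\le1$. Comparison with \eqref{eq:eta} proves \eqref{eq:m}.
\qed

\subsection{The remaining types}\label{ss:rest}
Fix a row of Table~\ref{tab}. We show that $R\in\NN$ satisfies the condition in
that row if and only if $\Rt$ does and $b$ is not omitted. By induction on $L$,
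the bijection of the basic type then restricts to a bijection for this row, and
\eqref{eq:sum} completes the proof of Theorem~\ref{thm}.

In type $A_{n-1}^{(1)}$ the claim holds because $b>n$ exactly when an $n$-string
is selected.

Consider the condition that $t+r$ is even, where $\up_n=1$. Each step, and the
shift by $\ep_1$, changes $t+r$ by an even amount on every $n$-string. The
deleted strings $(n,0,0)$ satisfy the condition, and the string
$(n,1,0)\in\Omega$ does not. This settles type $A_{2n}^{(2)\dagger}$.

Finally consider the condition that $t\in\Z$ and $r$ is even. It excludes $b=0$,
since then no string is quasi-singular. It is unaffected by the shift, by $E_a$
and $F_a$ for $a<n$, and by adding or deleting $\Omega$ or singular strings of
length zero. It is also preserved by $E_n^2$ and $F_n^2$. Indeed, after the
first application the string acted on has the least $n$-corigging and the only
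odd one, so the second application acts on it again. For $b\ne0,\phi$ the
process of Proposition~\ref{prop:sweep} uses $E_n$ either twice in succession or
not at all. This settles types $A_{2n-1}^{(2)}$ and $A_{2n}^{(2)}$. Type
$C_n^{(1)}$ is obtained by imposing both conditions. \qed

\end{document}
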